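\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{The minimality condition for arbitrary finite braided sets,\\ and the gap above the minimum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A=\oplus_{m\geq0}A_m$ be the structure algebra of a bijective set-theoretic solution of the Yang--Baxter equation on $n$ points. For non-degenerate solutions, Ced\'o, Jespers and Okni\'nski proved that $\dim A_2\geq n/2$, that $\dim A_2\geq 2n-1$ in the square-free case, and they described the extremal solutions. We remove the non-degeneracy hypothesis from these results. To do so we extend the derived solution to all finite bijective solutions, in the form of a rack with integer weights. We then prove that a square-free solution with $n\geq12$ satisfies $\dim A_2\geq 3n-4$, unless it is non-degenerate and its derived solution lies in one of three explicit affine families. The bound $3n-4$ is attained for infinitely many $n$, and it fails for $n=11$.
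\end{abstract}

\section{Introduction}

A \emph{braided set}, or set-theoretic solution of the Yang--Baxter equation, is a nonempty set $X$ with a bijection $r$ of $X^2$ such that $r_1=r\times\id$ and $r_2=\id\times r$ satisfy $r_1r_2r_1=r_2r_1r_2$. Write $r(x,y)=(\sigma_x(y),\gamma_y(x))$. The solution is \emph{non-degenerate} if all $\sigma_x$ and $\gamma_x$ are bijective, and \emph{square-free} if $r$ fixes every pair $(x,x)$. Its structure monoid is $M=\langle X\mid xy=\sigma_x(y)\gamma_y(x)\rangle$, and its structure algebra over a field $K$ is $A=K[M]=\oplus_mA_m$, graded by length. Thus $\dim A_2$ counts the $r$-orbits in $X^2$. Throughout, $X$ is finite and $n=|X|$.

The basic examples come from racks. A \emph{rack} is a set $Q$ with an operation $\lhd$ for which $s(x,y)=(x\lhd y,x)$ makes $(Q,s)$ a braided set. It is a \emph{quandle} if $s$ is square-free. By the work of Soloviev \cite{Sol} and of Lu, Yan and Zhu \cite{LYZ}, every non-degenerate solution has a \emph{derived solution}, a rack with the same braid group actions; see also \cite{LV,JKV}. This has been extended to solutions that are non-degenerate on one side \cite{LV,CJVV}, but a finite bijective solution of that kind is already non-degenerate \cite[Theorem~3.1]{CJVV}.

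Gateva-Ivanova \cite{GI} asked how small $\dim A_2$ can be. For non-degenerate solutions the answer was found by Ced\'o, Jespers and Okni\'nski.

\begin{theorem}[{\cite[Theorems~3.3 and 5.2, Corollaries~3.4 and 5.6]{CJO}}]\label{cjo}
Let $(X,r)$ be a finite non-degenerate braided set.
\begin{enumerate}
\item $\dim A_2\geq\lceil n/2\rceil$, with equality exactly when the derived rack is given by $x\lhd y=\sigma(y)$ for an $n$-cycle $\sigma$.
\item If $(X,r)$ is square-free and $n>1$, then $\dim A_2\geq2n-1$. Equality holds exactly when the derived quandle is dihedral of odd prime order, or trivial of order $2$, or the quandle on $\{1,2,3\}$ in which $1,2$ act trivially and $3$ acts as $(1,2)$.
\end{enumerate}
\end{theorem}

We strengthen this theorem in two directions. First, Theorem~\ref{derived} attaches a weighted rack to every finite braided set, degenerate or not, and this rack determines all the braid group actions. It follows that Theorem~\ref{cjo} holds for all finite braided sets, and that no degenerate solution is extremal (Corollary~\ref{general} and Theorem~\ref{minimum}). In the square-free case we also obtain the sharp bound $\dim A_m\geq2n$ for every $m\geq3$.

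Second, we determine what lies above the minimum. Let $\Aff(R,t)$ denote the quandle on a ring $R$ with $x\lhd y=(1-t)x+ty$. Our main result, Theorem~\ref{main}, states that a square-free braided set with $n\geq12$ has
$$\dim A_2\geq 3n-4,$$
unless it is non-degenerate and its derived quandle is one of the following, which we call \emph{exceptional}:
\begin{itemize}
\item[(E1)] $\Aff(\Z/(p),-1)$, with $p$ an odd prime; here $\dim A_2=2n-1$;
\item[(E2)] $\Aff(\F_q,t)$, with $q\geq4$ and $-t$ a generator of $\F_q^\times$; here $\dim A_2=2n$;
\item[(E3)] $\Aff(\Z/(p^2),t)$, with $p$ an odd prime and $t\equiv-1\pmod p$; here $\dim A_2=3n-2\sqrt n$.
\end{itemize}
Neither $3n-4$ nor $12$ can be improved. For $n\leq 11$ the same statement holds with $3n-8$, which is attained for $n=8$.

Several ideas are borrowed. The map $J$ in Theorem~\ref{derived} is a compressed form of the guitar map of \cite{Sol,LYZ,LV}. Lemma~\ref{cancel} was suggested by the results of Conti and Lechner on partial traces of unitary $R$-matrices \cite{CL}. Lemma~\ref{recur} uses the observation of Gohm and K\"ostler that braid symmetry implies spreadability \cite{GK}. For involutive solutions, the weights play the role of the integer parameters of Lechner, Pennig and Wood \cite{LPW}. Lemma~\ref{coset} is Freiman's argument for sets of doubling less than $3/2$ \cite{Fr}. The passage from a quandle to its set of translations in Section~\ref{sf} follows \cite{CJO}.

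\section{Preliminaries}

Let $(X,r)$ be a finite braided set. The braid group $B_m$ acts on the set $X^m$ of words of length $m$, its $i$-th generator acting as the map $r_i$ that applies $r$ in positions $i,i+1$. Two words are equal in $M$ precisely when they lie in the same orbit.

Braiding a block of $k$ strands past a block of $m$ strands gives a bijection
$$r_{k,m}\colon X^k\times X^m\to X^m\times X^k,\qquad (u,v)\mapsto(\sigma_u(v),\gamma_v(u)).$$
Its inverse is the map $(r^{-1})_{m,k}$ built from the solution $r^{-1}$. The following standard properties are identities between braids.
\begin{itemize}
\item[(P1)] $uv=\sigma_u(v)\gamma_v(u)$ in $M$, and $\gamma_{vw}=\gamma_w\gamma_v$.
\item[(P2)] $r_{k,m}(\alpha u,\beta v)=(\beta\sigma_u(v),\alpha\gamma_v(u))$ for $\alpha\in B_k$ and $\beta\in B_m$. In particular, $\gamma_v$ commutes with braids and depends only on the image of $v$ in $M$.
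\item[(P3)] The word $\gamma_v(u_1u_2)$ ends in $\gamma_v(u_2)$, and $\sigma_u(v_1v_2)=\sigma_u(v_1)\,\sigma_{\gamma_{v_1}(u)}(v_2)$.
\end{itemize}
For $w=x_1\cdots x_m$ put $y_i(w)=\gamma_{x_{i+1}\cdots x_m}(x_i)$. This is the last letter of $r_{m-1}\cdots r_i(w)$. By (P1)--(P3),
\begin{equation}\label{y}
y_i(\gamma_v(w))=\gamma_v(y_i(w)),\quad y_{i+1}(r_iw)=y_i(w),\quad y_j(r_iw)=y_j(w)\ \ (j\neq i,i+1).
\end{equation}
The next two lemmas serve as a substitute for non-degeneracy.

\begin{lemma}\label{cancel}
If $vu=v'u$ in $M$, then $\gamma_v(z)=\gamma_{v'}(z)$ for all $z\in X$.
\end{lemma}
\begin{proof}
Let $k$ and $m$ be the lengths of $u$ and $vu$, and choose $\beta\in B_m$ with $\beta(vu)=v'u$. Let $E$ be the set of $w\in X^m$ such that $w$ and $\beta w$ have the same last $k$ letters. By (P2) and (P3) for $r^{-1}$, the inverse of $r_{1,m}$ maps $E\times X$ into $X\times E$. By finiteness it maps onto $X\times E$. Hence $\sigma_z(E)\subseteq E$.

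So $\sigma_z(vu)$ and $\beta\sigma_z(vu)=\sigma_z(v'u)$ have the same last $k$ letters. With $t=\gamma_v(z)$ and $t'=\gamma_{v'}(z)$, this says that $\sigma_t(u)=\sigma_{t'}(u)$. Also $\gamma_u(t)=\gamma_{vu}(z)=\gamma_{v'u}(z)=\gamma_u(t')$. Thus $r_{1,k}(t,u)=r_{1,k}(t',u)$, and $t=t'$.
\end{proof}

\begin{lemma}\label{recur}
For every word $v$ and every $x\in X$ we have $x\in\gamma_{vx}(X)$.
\end{lemma}
\begin{proof}
Let $v$ have length $l$, let $k\geq2$ and $m=2k+l$, and choose $w\in X^m$ uniformly at random. Each $r_i$ is a bijection, so by (\ref{y}) the distribution of $(y_{i_1},\dots,y_{i_k})$ is the same for all $i_1<\dots<i_k$. Let $\theta$ be the probability that the last entry of such a tuple differs from all the others.

Consider the $k$ events $y_j\notin\{y_{j-k+1},\dots,y_{j-1}\}$, for $k\leq j<2k$. If two of them occur, then the two letters $y_j$ are different. Hence at most $n$ occur at once, and $\theta\leq n/k$.

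If $w$ ends in $vx$, then $y_m=x$ and $y_1,\dots,y_{k-1}\in\gamma_{vx}(X)$. So $x\notin\gamma_{vx}(X)$ would give $\theta\geq n^{-l-1}$, which is false for large $k$.
\end{proof}

\section{Arbitrary finite braided sets}

In this section we construct the derived solution in general and deduce the first lower bound.

\begin{definition}
A \emph{weighted rack} is a finite rack $Q$ with a function $c\colon Q\to\{1,2,\dots\}$ such that $c(p\lhd q)=c(q)$. The weight of a word $q_1\cdots q_m$ is $c(q_1)\cdots c(q_m)$. It is constant on each $B_m$-orbit $O$, and we denote its value by $c(O)$.
\end{definition}

\begin{theorem}\label{derived}
Let $(X,r)$ be a finite braided set. There are a weighted rack $(Q,c)$ with $\sum_qc(q)=n$ and $B_m$-equivariant maps $J\colon X^m\to Q^m$, $m\geq1$, such that $J$ is injective on every orbit and the fibre over each word has cardinality equal to its weight. Consequently,
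\begin{equation}\label{hilb}
\dim A_m=\sum_{O\in Q^m/B_m}c(O).
\end{equation}
If $(X,r)$ is square-free, then $Q$ is a quandle. All weights are $1$ if and only if $(X,r)$ is non-degenerate, and in that case $Q$ is its derived solution.
\end{theorem}
\begin{proof}
Let $S$ be the finite monoid of the maps $\gamma_v\colon X\to X$. Choose an idempotent $e=\gamma_a\in S$ whose image $Q$ is as small as possible, and put $c(q)=|e^{-1}(q)|$. Every element of $S$ has an idempotent power, so no element has a smaller image than $e$. This has two consequences.
\begin{itemize}
\item[(a)] For $f,g\in S$, the map $f$ is injective on $g(Q)$.
\item[(b)] For $f\in S$ there is $f'\in S$ with $eff'=e$. Indeed, $ef$ permutes $Q$, so a power of $efe$ equals $e$.
\end{itemize}
Define $J(w)=(ey_1(w),\dots,ey_m(w))$ for $w\in X^m$.

\emph{Step 1: if $vu=v'u'$ in $M$ and $J(u)=J(u')$, then $u=u'$ as words.} Otherwise, write the words $vu$ and $v'u'$ as $v_1xu_1$ and $v_1'x'u_1$, with letters $x\neq x'$ and with $u_1$ shorter than $u$. By Lemma~\ref{cancel}, $\gamma_{v_1x}$ and $\gamma_{v_1'x'}$ are the same element $g$ of $S$. By Lemma~\ref{recur}, $x\in\gamma_{av_1x}(X)=g(Q)$, and likewise $x'\in g(Q)$. But $J(u)=J(u')$ gives $e\gamma_{u_1}(x)=e\gamma_{u_1}(x')$, contrary to (a). Taking $v,v'$ empty shows that $J$ is injective on orbits.

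\emph{Step 2: the fibres.} Fix $q\in Q$ and put $\phi(f)=|f^{-1}(q)|$ for $f\in eS$. Since $r$ is bijective, every letter equals $\gamma_y(x)$ for exactly $n$ pairs $(x,y)$. Hence $\sum_{y\in X}\phi(f\gamma_y)=n\phi(f)$. So if $\phi$ takes its maximum at $f$, it takes this value on all of $fS$, and $fS=eS$ by (b). Therefore $\phi$ is constant, equal to $c(q)$. Choosing the letters of a word from right to left, we get $|J^{-1}(q_1\cdots q_m)|=c(q_1)\cdots c(q_m)$. In particular, $J$ is surjective.

\emph{Step 3: the rack.} Let $u,u'\in X^2$ and $J(u)=J(u')$. By (b), there is a word $b$ ending in $u$ with $e\gamma_b=e$ on $X$. Then $J\gamma_b=J$ by (\ref{y}). Since $u'b=\sigma_{u'}(b)\gamma_b(u')$ in $M$, Step 1 gives $u=\gamma_b(u')$. Hence
$$J(ru)=J(\gamma_b(ru'))=J(ru').$$
So there is a map $s\colon Q^2\to Q^2$ with $sJ=Jr$. It is surjective, hence bijective, and by (\ref{y}) it has the form $s(p,q)=(p\lhd q,p)$.

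If $w=w_1uw_2$, with $u$ in positions $i,i+1$, then the corresponding two entries of $J(w)$ form $J(\gamma_{w_2}(u))$. As $\gamma_{w_2}$ commutes with $r$, this and (\ref{y}) give $Jr_i=s_iJ$. Thus $s$ satisfies the braid relation, and $Q$ is a rack. The bijection $r$ maps the fibre over $(p,q)$ onto the fibre over $s(p,q)$, so $c(p\lhd q)=c(q)$. Each orbit in $X^m$ maps bijectively onto an orbit in $Q^m$, and (\ref{hilb}) follows. If $r(x,x)=(x,x)$, then $s$ fixes $J(x,x)=(ex,ex)$, which proves the assertion on quandles.

\emph{Step 4: non-degeneracy.} All weights are $1$ if and only if $e=\id$, that is, if and only if all $\gamma_x$ are bijective. In that case $s=JrJ^{-1}$ with $J(x,y)=(\gamma_y(x),y)$, which is the derived solution as defined in \cite{CJO}. Moreover, since $s^{-1}(p,q)$ begins with $q$, the lexicographically least word of any orbit in $Q^m$ is non-decreasing. So in that case $\dim A_m\leq(m+1)^n$. If instead some weight exceeds $1$, then $\dim A_m\geq2^m$ by (\ref{hilb}).

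Thus all $\gamma_x$ are bijective exactly when $\dim A_m$ grows polynomially. Reversing all words exchanges $\sigma$ and $\gamma$ and preserves $\dim A_m$, so the same holds for the maps $\sigma_x$.
\end{proof}

Step 4 also shows that a finite braided set is non-degenerate if and only if $A$ has finite Gelfand--Kirillov dimension.

\begin{corollary}\label{general}
Every finite braided set satisfies $\dim A_2\geq\lceil n/2\rceil$. Equality holds exactly for the non-degenerate solutions described in Theorem~\ref{cjo}(1).
\end{corollary}
\begin{proof}
Each nonempty set $Q_j=c^{-1}(j)$ is a subrack. By (\ref{hilb}) and Theorem~\ref{cjo}(1), $\dim A_2\geq\sum_jj^2|Q_j|/2$, while $n=\sum_jj|Q_j|$. So a degenerate solution has $\dim A_2\geq n/2+1$.
\end{proof}

\section{Some examples: affine quandles and unions}\label{examples}

Here we compute the exceptional cases and give the examples that make Theorem~\ref{main} sharp. In a quandle, write $\tau_x(y)=x\lhd y$. The product $g=\tau_x\tau_y$ is constant on the $s$-orbit of $(x,y)$, and
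\begin{equation}\label{square}
s^{2j}(x,y)=(g^j(x),g^j(y)).
\end{equation}

\begin{example}\label{affine}
In $\Aff(R,t)$, the map $s$ sends $(x,y)$ to a pair $(x',x)$ with $x'-x=-t(x-y)$. So the orbit of $(x,y)$ has length the least $\ell\geq1$ such that
$$(1+(-t)+\dots+(-t)^{\ell-1})(x-y)=0.$$
Let $x\neq y$. Over a finite field of characteristic $p$, the length is $p$ if $t=-1$, and it is the multiplicative order of $-t$ otherwise. In case (E3), the sum above has the same $p$-adic valuation as $\ell$, so the length is the additive order of $x-y$. This gives the three values of $\dim A_2$ stated in the introduction.

We write $\T$ for the tetrahedral quandle, the quandle (E2) with $q=4$. It has four nontrivial orbits, each of length $3$.
\end{example}

\begin{example}\label{union}
Let $Q_0$ be a quandle and $\zeta$ an automorphism with $\tau_{\zeta(x)}=\tau_x$ for all $x$. Then $Q_0\sqcup\Z/(j)$ is a quandle under
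$$x\lhd a=a+1,\qquad a\lhd x=\zeta(x),\qquad a\lhd b=b\qquad(x\in Q_0,\ a,b\in\Z/(j)),$$
and $s^2(x,a)=(\zeta(x),a+1)$. Take $Q_0$ as in (E1), $\zeta=\id$ and $j\in\{2,3\}$. Then $n=p+j$ and
$$\dim A_2=(2p-1)+\binom{j+1}{2}+p=3n-4.$$
\end{example}

\begin{example}\label{quaternion}
Let $Q_0$ be the quaternion group, with $x\lhd y=x\alpha(x^{-1}y)$, where $\alpha$ permutes $i,j,k$ cyclically. This is the well-known connected double cover of $\T$. We have $\tau_1\tau_i(z)=-i\alpha^2(z)$, whose cube is $z\mapsto-z$. By symmetry and (\ref{square}), the $48$ pairs $(x,y)$ with $x\neq\pm y$ lie in orbits of length $12$. The other pairs form $12$ orbits. So $\dim A_2=16=3n-8$.

Now apply Example~\ref{union} to $Q_0$, adjoining $\Z/(3)$ with $\zeta(z)=-z$. The result has $n=11$ and $\dim A_2=16+6+4=3n-7$.
\end{example}

\section{Conjugation quandles}

In this section we prove the bound of the main theorem for homogeneous quandles that embed in a group.

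A \emph{conjugation quandle} is a subset $W$ of a finite group that is closed under $x\lhd y=xyx^{-1}$. Its \emph{components} are the orbits of $\langle W\rangle$ acting by conjugation. It is \emph{connected} if it has one component, and \emph{homogeneous} if its automorphism group is transitive. Every component is homogeneous. A connected $W$ that generates a nilpotent group is a singleton, because that group has cyclic abelianization and hence is cyclic.

Let $x\neq y$ and $g=xy$. The $s$-orbit of $(x,y)$ has the form $\{(a_{i+1},a_i)\mid i\in\Z/(\ell)\}$, where $a_{i+1}a_i=g$ and $a_{i+2}=ga_ig^{-1}$. We call it a \emph{cycle} with \emph{product} $g$ and length $\ell=\ell(x,y)$. Its points $a_i$ are distinct. They form one $\langle g\rangle$-orbit if $\ell$ is odd, and two orbits of size $\ell/2$ if $\ell$ is even. Let $\nu(W)$ be the number of cycles, and put $\delta(W)=2|W|-\nu(W)$. We use the following facts freely.
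\begin{itemize}
\item[(C1)] $\nu(W)=\sum_{x\neq y}1/\ell(x,y)$, and $\ell(x,y)\leq|Y|$ for every subquandle $Y$ containing $x,y$.
\item[(C2)] Each point lies on exactly $|W|-1$ cycles, and these have distinct products. So $\delta(W)\leq|W|+1$, and $|xW\cap yW|$ is at least the number of cycles through both $x$ and $y$.
\item[(C3)] A cycle that meets two components $U\neq V$ alternates between them, so it has even length. The number $\nu(U,V)$ of such cycles is at least $\max(|U|,|V|)$.
\end{itemize}
We also use that a fixed-point-free automorphism of a finite group preserves a Sylow subgroup for each prime, and is fixed-point-free on invariant quotients \cite[Section~10.1]{Gor}.

Call a quandle \emph{minimal} if it has at least two points and each proper subquandle has at most one. Part (2) below is known \cite{Bon}.

\begin{lemma}\label{min}
\begin{enumerate}
\item In a conjugation quandle with at least two points, every point lies in a minimal subquandle.
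\item The minimal quandles with more than two points are the $\Aff(\F_q,t)$ with $t\neq0,1$ and $\F_q=\F_p(t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $\{x\}$ is a component, then $\{x,y\}$ is a subquandle for every $y$. Otherwise the component of $x$ contains a minimal subquandle, and a conjugate of it contains $x$.

(2) Let $Y$ be minimal, with $|Y|>2$. Orbits of $\langle\tau_x\mid x\in Y\rangle$ and fixed sets of automorphisms are subquandles. Hence this group is a Frobenius group on $Y$. Its kernel $N$ is regular, and $\tau_x$ induces a fixed-point-free automorphism $\alpha$ of $N$. The orbit of $x$ under an $\alpha$-invariant subgroup is a subquandle. So $N$ has no proper nontrivial invariant subgroup. It is therefore a $p$-group, and then an irreducible $\F_p[\alpha]$-module. This gives the stated form. Conversely, in such an affine quandle the subquandles containing $0$ are $\F_p[t]$-submodules.
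\end{proof}

\begin{lemma}\label{coset}
Let $W$ be a connected conjugation quandle with $|xW\cap yW|>|W|/2$ for all $x,y\in W$. Then $N=W^{-1}W$ is a normal subgroup of $\langle W\rangle$, the set $W$ is a coset of $N$, and $N$ acts regularly on $W$ by conjugation. The hypothesis holds whenever $W$ is exceptional and $W\not\cong\T$.
\end{lemma}
\begin{proof}
Closure under conjugation gives $N=WW^{-1}$. For $g,h\in N$, the sets $g^{-1}W$ and $hW$ each contain more than half of $W$. So they meet, and $gh\in N$. Thus $N$ is a subgroup, clearly normal in $\langle W\rangle$. Each of its elements is a quotient of two elements of $W$ in more than $|W|/2$ ways, so $|N|<2|W|$. For $x\in W$ we have $\langle W\rangle=N\langle x\rangle$, so $N$ is transitive on $W$. Hence $|N|=|W|$ and $W=Nx$.

In cases (E1), (E2), (E3), two points lie on at least $p-1$, $2(q-1)-q$, $p^2-p$ common cycles respectively. This exceeds $|W|/2$ unless $q=4$.
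\end{proof}

\begin{lemma}\label{two}
Let $U\neq V$ be components of a conjugation quandle, with $U$ exceptional.
\begin{enumerate}
\item If $V$ is connected, then $\nu(U,V)\geq|U|+|V|-1$.
\item If $U$ is as in {\rm(E1)} and $|V|\geq3$, then $\nu(U,V)>|U|$.
\item If $U\cong\T$, then one of the following holds: $\nu(U,V)\geq4|V|$; or $4$ divides $|V|$ and $\nu(U,V)\geq2|V|$; or $V$ is not connected, $3$ divides $|V|$ and $\nu(U,V)\geq4|V|/3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $U=\Aff(R,t)$. The maps $\tau_x\tau_y^{-1}$ are the translations, and $t$ generates the ring $R$. Hence every automorphism of $U$ has the form $z\mapsto az+b$. The elements of $V$ are conjugate, so they act on $U$ with the same $a$ and with the same number $f$ of fixed points.

Suppose $f\geq1$. A given $y\in V$ lies on $|U|$ cycles meeting $U$, and each other point of $V$ lies on such a cycle of length $2$. So $\nu(U,V)\geq|U|+|V|-1$.

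(1) If $a-1$ is a unit, then $f=1$. Otherwise $V$ acts on $U$ through a $p$-group, so all its elements induce the same map. This map commutes with each $\tau_x$, $x\in U$, and thus fixes its unique fixed point $x$. In both cases $f\geq1$.

(2) If $f=0$, then $V$ acts by translations, and $xy$ acts on $U$ as an involution for $x\in U$, $y\in V$. So $\ell(x,y)\leq4$ and $\nu(U,V)\geq|U||V|/2$.

(3) The automorphism group of $\T$ is the alternating group of degree $4$, and it is generated by the $\tau_x$. So $\ell(x,y)\leq6$, and $\nu(U,V)\geq|V|(f+(4-f)/3)$. Moreover $V$ maps onto a conjugacy class, with fibres of equal size. This class has size $1$, $4$ or $3$, with $f=4$, $1$ or $0$ respectively. The last class is a trivial quandle.
\end{proof}

\begin{proposition}\label{conj}
Let $W$ be a homogeneous conjugation quandle that is not exceptional. Then $\delta(W)\leq4$. Moreover, $\delta(W)\leq2$ under the following condition:
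\begin{itemize}
\item[$(*)$] each point lies in exactly one minimal subquandle, and this is isomorphic to $\T$.
\end{itemize}
\end{proposition}
\begin{proof}
We use induction on $w=|W|$. The case $w=1$ is clear.

Suppose that $W$ has $h\geq2$ components. They are isomorphic; let $v$ be their size and $\delta_0$ their value of $\delta$. Under $(*)$ they are either copies of $\T$, with $\delta_0=v=4$, or non-exceptional with $v\geq8$. So $(*)$ implies $\delta_0\leq v$. By (C3),
$$\delta(W)\leq h\delta_0-\binom h2v=h(\delta_0-v)-h(h-3)v/2.$$
For $h\geq3$ this is at most $3$, and at most $0$ under $(*)$. Let $h=2$. If the components are exceptional, Lemma~\ref{two}(1) gives $\delta(W)\leq2(\delta_0-v)+1$, which suffices. Otherwise $\delta(W)\leq2\delta_0-v$. This equals $3,4,3$ for $v=1,2,3$, where the components are trivial, and it is at most $8-v$ for $v\geq4$.

Now let $W$ be connected. If $W$ is minimal, then Lemma~\ref{min} and Example~\ref{affine} give $\ell\leq(w-1)/2$ for all cycles, so $\delta(W)\leq0$. Assume that $W$ is not minimal and that the conclusion fails. Thus $\nu=\nu(W)\leq2w-5$, or $(*)$ holds and $\nu\leq2w-3$. Fix $x\in W$. By homogeneity, $\nu=w\sum_{y\neq x}1/\ell(x,y)$.

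\emph{Step 1: the minimal subquandles partition $W$.} Distinct minimal subquandles share at most one point. Each has a conjugate different from itself, so its size $k$ satisfies $2\leq k\leq(w+1)/2$. By (C1),
$$\nu\geq w-1+\sum_Y\phi(|Y|),\qquad \phi(k)=(k-1)(w-k)/k,$$
where $Y$ runs over the minimal subquandles containing $x$. The function $\phi$ is concave, and it is at least $(w-3)/2$ at both ends of the range. So two terms would give $\nu\geq2w-4$. Hence there is only one, as is also the case under $(*)$.

Call the minimal subquandles \emph{blocks}. Let there be $b$ of them, each of size $k$. Every point normalizes its own block and $W$ is connected, so $b\geq3$. Let $\nu'$ be the number of \emph{crossing} cycles, those not contained in a block. Each block contains at least $k-1$ cycles, and exactly $k$ under $(*)$. In both cases
$$\nu'\leq w+b-5.$$

\emph{Step 2: $W$ satisfies the hypothesis of Lemma~\ref{coset}.} Each point lies on $w-k$ crossing cycles. So two points lie on at least $2(w-k)-\nu'\geq w-2k-b+5$ common cycles. This exceeds $w/2$ when $(k-2)(b-4)+2>0$, that is, unless $b=3$ and $k\geq4$.

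In that remaining case let $Y_1,Y_2,Y_3$ be the blocks. Every point swaps the two blocks not containing it. Hence the cycles meeting $Y_1\times Y_2$ consist of pairs from $Y_1\times Y_2$, $Y_3\times Y_1$ and $Y_2\times Y_3$. Conjugation by a point of $Y_3$ exchanges them with the other crossing cycles. Therefore $|Y_iY_j|\leq\nu'/2<3k/2$ for $i\neq j$, and so
$$|yY_j\cap y'Y_j|>k/2\qquad(y,y'\in Y_i).$$
It follows that $Y_i^{-1}Y_i\subseteq Y_jY_j^{-1}=Y_j^{-1}Y_j$, so $H=Y_i^{-1}Y_i$ does not depend on $i$. The displayed inequality now shows that Lemma~\ref{coset} applies to each block. Thus $H$ is a normal subgroup of $\langle W\rangle$ and the blocks are cosets of $H$. Modulo $H$, the quandle $W$ becomes dihedral of order $3$, which is a coset by Lemma~\ref{coset}. So $W$ is a coset of a normal subgroup, and $yW=y'W$ for all $y,y'\in W$.

\emph{Step 3: reduction to two chief factors.} By Lemma~\ref{coset}, $W=Nx$, and conjugation by $x$ is a fixed-point-free automorphism $\alpha$ of $N$. If $L\neq1$ is an $\alpha$-invariant subgroup, then $Lx$ is a subquandle, so it contains the block of $x$ by Lemma~\ref{min}(1). Thus any two such subgroups intersect nontrivially. Applying this to invariant Sylow subgroups, we see that $N$ is a $p$-group.

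Let $1=N_0<\dots<N_d=N$ be part of a chief series of $\langle W\rangle$. The factors are central in $N$ and irreducible under $\alpha$. So the $i$-th factor is a field $\F_{q_i}$, on which $\alpha$ acts as multiplication by some $t_i\neq0,1$. In particular $q_i\geq3$. Applying (C1) to the subquandles $N_ix$ gives
$$2>\nu/w\geq\sum_i(1-1/q_i)\geq2d/3.$$
As $W$ is not minimal, $d=2$. The block of $x$ is $N_1x\cong\Aff(\F_k,t_1)$, and $W/N_1\cong\Aff(\F_b,t_2)$.

\emph{Step 4: the case $t_2\neq-1$.} Here squaring is a bijection from $W/N_1$ onto $Nx^2/N_1$. Each $g\in Nx^2$ is the product of exactly $w$ pairs, and exactly $k$ of these pairs lie inside a block. So each $g$ is the product of a crossing cycle, and $\nu'\geq w$. Since $\nu<2w$, a block contains fewer than $k$ cycles. By Example~\ref{affine}, $t_1=-1$ and $p$ is odd.

Now $\alpha^{b-1}$ is trivial on $N_1$ and on $N/N_1$. Hence $a\mapsto a^{-1}\alpha^{b-1}(a)$ induces a homomorphism $N/N_1\to N_1$ commuting with $\alpha$. It is trivial, because $\alpha+1$ is invertible on $N/N_1$ and zero on $N_1$. So $x^{b-1}$ is central in $\langle W\rangle$, and then so is $z^{b-1}$ for every $z\in W$. By (\ref{square}), cycles with product $z^2$ have length at most $b-1$. Thus $z^2$ is the product of at least $(w-k)/(b-1)=k$ crossing cycles. There are at least $b$ distinct squares, so
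$$\nu\geq b(k-1)+w+b(k-1)\geq2w,$$
a contradiction.

\emph{Step 5: the case $t_2=-1$.} Here $b=p$ is odd and $N/N_1$ is cyclic, so $N$ is abelian and $W\cong\Aff(N,\alpha)$. The endomorphism $\alpha+1$ is not surjective. Its kernel is therefore nontrivial and contains $N_1$. Hence $t_1=-1$ and $|N|=p^2$. If $N$ is cyclic, then $W$ is as in (E3), which is excluded. Otherwise $N=\F_p^2$ and
$$1+(-\alpha)+\dots+(-\alpha)^{p-1}=(\alpha+1)^{p-1}=0.$$
By Example~\ref{affine}, all cycles have length at most $p$. So $\nu\geq w(w-1)/p>2w$, a contradiction.
\end{proof}

\section{Square-free braided sets}\label{sf}

In this section we prove the main result. Let $(X,r)$ be a finite square-free braided set, and let $(Q,c)$ be the weighted quandle given by Theorem~\ref{derived}. The map $\pi\colon x\mapsto\tau_x$ sends $Q$ onto a conjugation quandle $W\subseteq\Sym_Q$. Each fibre $F_u=\pi^{-1}(u)$ is a trivial subquandle, since $\tau_x(y)=\tau_y(y)=y$ for $x,y\in F_u$. Let $n_u$ be the total weight of $F_u$. The orbits in $F_u^2$ have total weight
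$$d_u=\frac12\Big(n_u^2+\sum_{x\in F_u}c(x)^2\Big)\geq\binom{n_u+1}2,$$
with equality only if all weights in $F_u$ are $1$. For a cycle $C$ of $W$ through the pair $(u,v)$, let $\lambda(C)=\lambda(u,v)\geq1$ be the total weight of the $s$-orbits in $Q^2$ lying over $C$. By (\ref{hilb}),
\begin{equation}\label{count}
\dim A_2=\sum_{u\in W}d_u+\sum_C\lambda(C).
\end{equation}

\begin{theorem}\label{minimum}
Let $(X,r)$ be a finite square-free braided set with $n>1$. Then $\dim A_2\geq2n-1$, with equality exactly for the non-degenerate solutions in Theorem~\ref{cjo}(2). Moreover, $\dim A_m\geq2n$ for all $m\geq3$.
\end{theorem}
\begin{proof}
We have $d_u\geq2n_u-1$, strictly if some weight in $F_u$ exceeds $1$. Also $W$ has at least $|W|-1$ cycles. So (\ref{count}) gives $\dim A_2\geq2n-1$, strictly if $(X,r)$ is degenerate. Theorem~\ref{cjo}(2) describes the remaining cases of equality.

Let $m\geq3$. The orbits in $F_u^m$ have total weight at least $\binom{n_u+m-1}{m}$, because $(1-cz)^{-1}$ dominates $(1-z)^{-c}$ coefficientwise. This binomial coefficient is $1$ if $n_u=1$, and at least $2n_u$ otherwise. That settles the case $|W|=1$. If $u\neq v$ lie in $W$, the words $u^{m-2}vz$, for $z\in W$, are non-constant and have distinct products. They give $|W|$ further orbits, so $\dim A_m\geq\sum_u(2n_u-1)+|W|=2n$.
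\end{proof}

The quandles (E1) attain these bounds in every degree \cite[Proposition~4.2]{CJO}. To go beyond the minimum we need estimates for $\lambda$.

\begin{lemma}\label{lift}
Let $u\neq v$ in $W$, and put $\ell=\ell(u,v)$.
\begin{enumerate}
\item If $\lambda(u,v)=1$, then all weights in $F_u\cup F_v$ are $1$. Moreover, either $\ell$ is even and $|F_u|,|F_v|$ are coprime, or $\ell$ is odd and $|F_u|=|F_v|\leq2$.
\item If $u,v$ lie in an exceptional subquandle $Y\not\cong\T$, then $\lambda(u,v)\geq d_u$.
\end{enumerate}
\end{lemma}
\begin{proof}
The orbits over the cycle correspond to the orbits of $s^\ell$ on $F_u\times F_v$.

(1) If $\ell$ is even, $s^\ell$ acts on each factor separately, so it can be transitive only if the sizes are coprime. If $\ell$ is odd, then $s^\ell(x,y)=(f(y),g(x))$ for bijections $f,g$. Its square $fg\times gf$ is a product of two conjugate permutations, so it has at least $|F_u|$ orbits. Hence $s^\ell$ has at least $|F_u|/2$ orbits.

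(2) By Lemma~\ref{coset}, $\langle Y\rangle=N\langle u\rangle$ with $N$ regular on $Y$. As $u$ fixes $F_u$ pointwise, each orbit of $\langle Y\rangle$ on $\pi^{-1}(Y)$ meets every fibre exactly once. The unordered pair of such orbits containing $x$ and $y$ is an invariant of the $s$-orbit of $(x,y)$. Summing the weights over these unordered pairs gives $d_u$.
\end{proof}

Covers of latin quandles, including the special role of $\T$ seen in (2), are studied in \cite{BV}.

Say that $u\in W$ has \emph{type} $j\in\{1,2,3\}$ if $F_u$ consists of $j$ points of weight $1$, and type $0$ otherwise. Put $\delta_u=3n_u-d_u$. Then $\delta_u=2,3,3$ for types $1,2,3$, and $\delta_u\leq2$ for type $0$. Also $\delta_u\leq0$ if $n_u\geq5$. These data are constant on each component $U$ of $W$, and we put
$$\delta_U=|U|\,\delta_u-\sum_{C\text{ a cycle of }U}\lambda(C)\qquad(u\in U).$$

Call $U$ \emph{special} if it is exceptional and of type $1$, or isomorphic to $\T$ and of type $2$. In the first case $\delta_U\leq|U|+1$, with equality only for (E1). In the second case $\delta_U\leq8$. All other components are called \emph{ordinary}.

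\begin{proposition}\label{piece}
An ordinary component $U$ satisfies $\delta_U\leq4$. For $|U|\leq3$, the following are upper bounds for $\delta_U$.
$$\begin{array}{c|cccc}
\text{type}&0&1&2&3\\\hline
|U|=1&2&2&3&3\\
|U|=2&2&3&4&3\\
|U|=3&0&3&3&0
\end{array}$$
If $|U|=2$ and $\delta_U=4$, then $\pi^{-1}(U)$ is the dihedral quandle of order $4$.
\end{proposition}
\begin{proof}
Put $w=|U|$. Suppose that $U$ is exceptional and $U\not\cong\T$. Then its type is not $1$, and Lemma~\ref{lift}(2) gives $\delta_U\leq w\delta_u-(w-1)d_u$. This is $3$ for type $2$, and at most $0$ for types $0$ and $3$. So we may assume that $U\cong\T$ or that $U$ is not exceptional. By Proposition~\ref{conj}, $\nu(U)\geq2w-4$.

If $w\leq3$, then $U$ is a trivial quandle, with $\binom w2$ cycles of length $2$. By Lemma~\ref{lift}(1), $\lambda\geq2$ except in type $1$. This gives the first three columns. The value $\lambda(u,v)$ for types $2$ and $3$ is the number of orbits of $v|_{F_u}\times u|_{F_v}$. In type $2$ it equals $2$ only if one of these permutations is nontrivial. For $w=2$ both are then nontrivial, since $u,v$ are conjugate, and we get the dihedral quandle. In type $3$ it equals $2$ only for a $3$-cycle and a transposition. After conjugation, two elements of $U$ would act in these two ways on one fibre, which is impossible because they commute. So $\lambda\geq3$ in type $3$, which gives the last column.

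Let $w\geq4$. In type $1$, $\delta_U=\delta(U)\leq4$. In types $0$ and $3$, we have $\lambda\geq2$ and $\delta_U\leq3w-2(2w-4)\leq4$. There remains type $2$, where $U$ is not exceptional. Fix $u\in U$. By homogeneity,
$$\delta_U=w(3-\mu),\qquad \mu=\sum_{v\in U\setminus\{u\}}\frac{\lambda(u,v)}{\ell(u,v)}.$$
Each term is at least $1/w$, and at least $2/w$ if $\ell(u,v)$ is even.

Suppose that $u$ lies in a minimal subquandle $Y\subseteq U$ of size $k\notin\{2,4\}$. We claim that $\lambda/\ell\geq3/k$ on $Y$. If $Y$ is exceptional, this is Lemma~\ref{lift}(2). Otherwise $\ell$ is a proper divisor of $k-1$, and it suffices to show $\lambda\geq2$ when $k=2\ell+1$. If $\lambda(u,v)=1$, then $s^\ell$ is a $4$-cycle on $F_u\times F_v$. By (\ref{square}), $z=(uv)^\ell$ centralizes $u,v$ and acts nontrivially on $F_u\cup F_v$. The group $\langle u,v\rangle$ is transitive on $Y$, so $z$ swaps the two points in each of the $k$ fibres over $Y$. Thus $z$ is an odd permutation of $\pi^{-1}(Y)$. But $uv$ is even there, as $u,v$ are conjugate in $\langle Y\rangle$. This proves the claim. Hence
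$$\mu\geq3(k-1)/k+(w-k)/w\geq3-3/w.$$

So we may assume that every minimal subquandle of $U$ has size $2$ or is a copy of $\T$, which we call a tetrahedron. Each one containing $u$ contributes at least $1$ to $\mu$. If there are three or more, then $\mu\geq3$. If two have size $2$, then $\mu\geq2+(w-3)/w$. The remaining lists of sizes are $(2)$, $(2,4)$, $(4,4)$ and $(4)$.

Let $C$ be a cycle of odd length $\ell$ through $u$, not contained in a minimal subquandle. We claim that $\ell\leq w/2$, and that $\ell\leq w/4$ in case $(4)$. Some odd-order power $g$ of the product of $C$ is transitive on the points of $C$.

In cases $(2)$ and $(2,4)$, the subquandles of size $2$ define a fixed-point-free involution of $U$ that commutes with $g$. It cannot preserve an orbit of odd size, so $\ell\leq w/2$.

In cases $(4,4)$ and $(4)$ there are $w/2$ and $w/4$ tetrahedra respectively. Since $g$ has odd order, $g^\ell$ stabilizes each tetrahedron through $u$. For the same reason, the stabilizer in $\langle g\rangle$ of such a tetrahedron moves $u$ in an orbit of size $1$ or $3$. If the size is $1$, then the tetrahedron has $\ell$ conjugates under $\langle g\rangle$, and the claim follows. Otherwise $g^{\ell/3}$ stabilizes every tetrahedron through $u$ and moves $u$. In case $(4,4)$ this is impossible, as $u$ is the intersection of two of them. In case $(4)$, the element $g^{\ell/3}$ fixes exactly one point in each of the two or more tetrahedra that meet $C$. Its fixed set is a subquandle, and this contradicts Lemma~\ref{min}(1). The claim is proved.

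Thus each $v$ outside the minimal subquandles through $u$ contributes at least $2/w$ to $\mu$. In cases $(2)$, $(2,4)$, $(4,4)$ and $(4)$ we obtain
$$\delta_U\leq4,\qquad \delta_U\leq10-w,\qquad \delta_U\leq14-w,\qquad \delta_U\leq8,$$
respectively. In case $(2,4)$, $w\geq5$ is even, so $w\geq6$. In case $(4,4)$, each tetrahedron meets four others, so $w\geq10$.

Finally, consider case $(4)$. Suppose that some $v$ outside the tetrahedron of $u$ has $\ell(u,v)$ odd. The same then holds for $uvu^{-1}$, which differs from $v$ because no subquandle has size $2$. These two points contribute at least $4/w$ each, which improves the bound to $4$. Otherwise all cycles not contained in a tetrahedron have $\lambda\geq2$. The tetrahedra contain $w$ cycles, and by Proposition~\ref{conj} there are at least $w-2$ others. So $\delta_U\leq3w-w-2(w-2)=4$.
\end{proof}

\begin{theorem}\label{main}
Let $(X,r)$ be a finite square-free braided set, possibly degenerate, with $|X|=n$. Then either $(X,r)$ is non-degenerate and its derived quandle is one of {\rm(E1)}, {\rm(E2)}, {\rm(E3)}, or
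$$\dim A_2\geq\begin{cases}3n-4&\text{if }n\geq12,\\ 3n-8&\text{if }n\leq11.\end{cases}$$
\end{theorem}
\begin{proof}
Put $\Delta=3n-\dim A_2$. For components $U\neq V$ of $W$, let $D(U,V)$ be the sum of $\lambda(C)$ over the cycles meeting both. By (\ref{count}),
$$\Delta=\sum_U\delta_U-\sum_{\{U,V\}}D(U,V).$$
We have $D(U,V)\geq\nu(U,V)\geq\max(|U|,|V|)$. By Lemma~\ref{lift}(1), $D(U,V)\geq2\nu(U,V)$ unless the fibres over $U$ and $V$ have coprime sizes and all their weights are $1$.

Suppose that $W$ has a single component. If it is special of type $1$, we are in the first alternative. If it is special of type $2$, then $n=8$ and $\Delta\leq8$. If it is ordinary, then $\Delta\leq4$. So assume that $W$ has $h\geq2$ components.

Let $U$ be special and $V\neq U$. Any third component $Z$ satisfies
$$D(U,Z)+D(V,Z)\geq\max(3,|Z|)+|Z|\geq\delta_Z.$$
Therefore
\begin{equation}\label{pair}
\Delta\leq\delta_U+\delta_V-D(U,V).
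\end{equation}

\emph{Case 1: some special component $U$ has type $2$.} If $D(U,V)\geq\delta_V+4$ for some $V$, then $\Delta\leq4$ by (\ref{pair}). We check when this happens, using Lemma~\ref{two}(3). If $V$ is special of type $2$, then $D(U,V)\geq16$. If $V$ is special of type $1$, then either $D(U,V)\geq4|V|\geq|V|+5$, or $4$ divides $|V|$ and $D(U,V)\geq2|V|\geq\delta_V+4$. If $V$ is ordinary, the inequality can fail only when $D(U,V)<8$ and $\delta_V>0$. This forces $|V|\in\{1,3\}$, with fibres of odd size and weights $1$. By Proposition~\ref{piece}, either $|V|=1$ and $V$ has type $1$ or $3$, or $|V|=3$ and $V$ has type $1$.

We may thus assume that every $V\neq U$ is of this last kind. Then $\pi^{-1}(V)$ has weight at most $3$, and $\delta_V\leq3<4\leq D(U,V)$. Hence $\Delta\leq8$. If $n\geq12$, there are two such components $V,Z$, and $\Delta\leq\delta_V+\delta_Z-D(V,Z)$. If $\delta_V=\delta_Z=3$, then either both have type $3$ or one has size $3$, so $D(V,Z)\geq2$. In all cases $\Delta\leq4$.

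\emph{Case 2: there is a special component $U$, and all special components have type $1$.} Choose $V\neq U$. If $V$ is special, then $\Delta\leq3$ by (\ref{pair}) and Lemma~\ref{two}(1). Let $V$ be ordinary, and suppose that $\Delta\geq5$. By (\ref{pair}), $U$ is as in (E1), $D(U,V)=|U|$ and $\delta_V=4$. By Lemma~\ref{two}(2) and Proposition~\ref{piece}, $|V|=2$ and $\pi^{-1}(V)$ is dihedral of order $4$.

The automorphism group of this dihedral quandle is a $2$-group. As $U$ is connected, all its elements induce the same automorphism $\phi$ of $\pi^{-1}(V)$. Since $V$ normalizes $U$, the map $\phi$ commutes with the two distinct automorphisms induced by $V$. So $\phi$ preserves both fibres, and $U$ centralizes $V$. Then $D(U,V)\geq2|U|$, a contradiction.

\emph{Case 3: all components are ordinary.} Put $\eta_U=\delta_U-|U|$. By Proposition~\ref{piece}, $\eta_U\leq2$, and $\eta_U\leq0$ when $|U|\geq3$. Moreover $\eta_U=2$ only if $|U|=1$ and the type is $2$ or $3$, or $|U|=2$ and the type is $2$. Suppose that $\Delta\geq5$.

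Let $h=2$, with components $U,V$. Then $\Delta\leq\eta_U+\delta_V\leq6$, and symmetrically. So $\eta_U,\eta_V\geq1$, and both components have size at most $2$. Also $5\leq\Delta\leq\eta_U+\eta_V+2$, so we may assume $\eta_U=2$. Then $\delta_V\geq3$, so $V$ does not have type $0$. Hence $n\leq4+6=10$.

Let $h\geq3$. For $j=2,3$, let $k_j$ be the number of components of type $j$ with $\eta_U=2$. We have $\sum_{\{U,V\}}\max(|U|,|V|)\geq(h-1)|W|/2$, with equality only if all components have the same size. Two components that both have type $2$, or both type $3$, satisfy $D(U,V)\geq\max(|U|,|V|)+1$. Hence
$$\Delta\leq\Big(h-\frac{(h-3)|W|}2\Big)+\Big(k_2-\binom{k_2}2\Big)+\Big(k_3-\binom{k_3}2\Big)\leq3+1+1.$$
So equality holds throughout. This means that $h=3$, the components have equal size, $k_2,k_3\geq1$, and every $\eta_U\geq1$. As $k_3\geq1$, the components are singletons. Their fibres have weights $2$, $3$ and at most $4$. Thus $\Delta=5$ and $n\leq9$.
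\end{proof}

Examples~\ref{union} and~\ref{quaternion} show that the constants $4$, $8$ and $12$ are best possible. All exceptional quandles have prime power order, so Theorems~\ref{minimum} and~\ref{main} and Section~\ref{examples} give the following.

\begin{corollary}
Let $f(n)$ be the least value of $\dim A_2$ over all square-free braided sets of cardinality $n$. Then $f(n)=2n-1$ if $n$ is prime, and $f(n)=2n$ if $n$ is any other prime power. If $n\geq12$ is not a prime power, then $f(n)\geq3n-4$, with equality whenever $n-2$ or $n-3$ is prime.
\end{corollary}

We do not determine the exact value of $f(n)$ for the remaining $n$.

\end{document}
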